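\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lagrangian mean curvature flow with prescribed gradient image]
{A short proof of convergence for Lagrangian mean curvature flow
with the second boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R.~Huang's theorem on the long time existence and
convergence of Lagrangian mean curvature flow with prescribed gradient image.
The global Hessian bound is obtained by maximizing one explicit quotient over
all points and all directions.
\end{abstract}

\maketitle

\section{Introduction}

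Mean curvature flow is a natural way to look for minimal Lagrangian
submanifolds; see Thomas and Yau \cite{TY} and, for graphs with convex
potentials, Smoczyk and Wang \cite{SW}. Let $\Omega,\tilde\Omega\subset\R^n$ be
bounded strictly convex domains with smooth boundary. Brendle and Warren
\cite{BW} showed by the continuity method that some diffeomorphism
$\Omega\to\tilde\Omega$ has a minimal Lagrangian graph. Parabolic methods for
this type of boundary condition were developed by Schn\"urer and Smoczyk
\cite{SS}, Schn\"urer \cite{S} and Kitagawa \cite{K}. Huang \cite{H} applied
them to the flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
u_t&=F(D^2u):=\sum_{i=1}^n\arctan\lambda_i, && x\in\Omega,\ t>0,\\
Du(\Omega)&=\tilde\Omega, && t>0,\\
u&=u_0, && x\in\Omega,\ t=0,
\end{aligned}\right.
\end{equation}
where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $D^2u$. Our
purpose is to give a simpler proof of his theorem.

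As in \cite{H}, a domain is \emph{strictly convex} if its boundary has positive
principal curvatures, and a function is \emph{strictly convex} if its spatial
Hessian is positive definite on $\bar\Omega$. Solutions are taken in
$C^{2+\alpha,1+\alpha/2}(\bar\Omega\times[0,T])$ for each $T$ in their interval
of existence.

\begin{theorem}\label{main}
Let $\Omega,\tilde\Omega\subset\R^n$ be bounded strictly convex domains with
smooth boundary, and let $0<\alpha<1$. Let $u_0\in C^{2+\alpha}(\bar\Omega)$ be
strictly convex with $Du_0(\Omega)=\tilde\Omega$. Then \eqref{flow} has a unique
strictly convex solution for all $t\ge0$. There are a constant
$c\in(0,n\pi/2)$, depending only on $\Omega,\tilde\Omega,u_0$, and a strictly
convex solution $u^\infty\in C^\infty(\bar\Omega)$ of
\begin{equation}\label{elliptic}
F(D^2u^\infty)=c\quad\text{in }\Omega,\qquad Du^\infty(\Omega)=\tilde\Omega,
\end{equation}
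such that $u(\cdot,t)-ct\to u^\infty$ exponentially fast in $C^m(\bar\Omega)$
for every $m$.
\end{theorem}

\begin{rem}
This contains \cite[Theorem 1.1]{H}, where the convergence is in
$C^{1+\zeta}(\bar\Omega)\cap C^\infty_{\rm loc}(\Omega)$ for $\zeta<1$, and the
limit lies in $C^{1,1}(\bar\Omega)\cap C^\infty(\Omega)$. The term $ct$ is not
displayed there. It has to be subtracted, as in \cite{HY1}, because
$u_t\ge\min F(D^2u_0)>0$. It has no effect on the graphs of $Du$.
\end{rem}

The main difficulty is to bound $D^2u$. The proofs in \cite{BW,H}, and the
extensions to other flows \cite{HY1,CHY,WHB}, rest on a scheme of Urbas
\cite{U}. One reduces the estimate to the boundary and splits each direction
into a tangential and an oblique part. The largest tangential derivative is
then estimated with a barrier built from that splitting, and the pieces are
reassembled. We replace this scheme by maximizing the quotient
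\begin{equation}\label{quotient}
\frac{u_{\xi\xi}}
{|\beta|^2|\xi|^2-\ip{\beta}{\xi}^2+\ip{\nu}{\xi}^2-B\rho|\xi|^2}
\end{equation}
over all $(x,t,\xi)$. Here $\rho$ and $h$ are defining functions of $\Omega$
and $\tilde\Omega$, $\nu=D\rho$, $\beta=Dh(Du)$, and $B$ is a constant. The
denominator is chosen so that, at a boundary maximum, the first variation in
$\xi$ either bounds the quotient at once or forces $\xi$ to be exactly
tangential.

This choice is the new ingredient. It is in the spirit of the corrected test
function of Lions, Trudinger and Urbas \cite{LTU} and of the perturbed second
fundamental form of Edelen \cite{E}. The other ingredients are known.
Lemma~\ref{speed} and the use of the Legendre transform appear in \cite{SS,H}.
Lemmas \ref{barrier} and \ref{oblique} are parabolic versions of arguments in
\cite[Section 2]{BW}; they replace the local barriers of \cite{H}.
Differentiating the boundary condition twice, to exploit the convexity of
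$\tilde\Omega$, is taken from \cite{U}. For convergence we use the oscillation
method of \cite{AW,S,HY2}, but apply it directly to $u_t$, as Abedin and
Kitagawa \cite{AK} do for optimal transport.

Section 2 recalls the general parabolic theory that we need. Section 3 proves
the a priori estimates, using only the maximum principle. Section 4 completes
the proof of Theorem~\ref{main}.

\section{Short-time existence and continuation of the flow}

Fix smooth functions $\rho,h$ on $\R^n$ and a constant $\theta>0$ with
\begin{gather*}
\Omega=\{\rho<0\},\qquad \tilde\Omega=\{h<0\},\qquad
D^2\rho\ge\theta I,\qquad D^2h\ge\theta I,\\
|D\rho|=1\ \text{on }\partial\Omega,\qquad |Dh|=1\ \text{on }\partial\tilde\Omega.
\end{gather*}
(If $d$ is the signed distance to the boundary, negative inside, take a
regularized maximum of $d+d^2$ and $\varepsilon|x|^2-\delta/2$ on
$\{d>-\delta\}$, where $0<\varepsilon\ll\delta\ll1$, and extend it by the
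quadratic.) Given $u$, define on all of $\bar\Omega$
\[
H=h(Du),\qquad \nu=D\rho,\qquad \beta=Dh(Du),\qquad \omega=\ip{\beta}{\nu}.
\]
On $\partial\Omega$ the vector $\nu$ is the \emph{outer} unit normal. We write
$w_\beta=\ip{Dw}{\beta}$.

\begin{lemma}\label{bc}
Let $u\in C^2(\bar\Omega)$ be strictly convex. Then $Du(\Omega)=\tilde\Omega$
if and only if $H=0$ on $\partial\Omega$. In that case, with
$\chi=\ip{DH}{\nu}$,
\begin{equation}\label{key}
D^2u\,\beta=\chi\nu,\qquad \chi>0,\qquad \omega>0,\qquad |\beta|=1
\qquad\text{on }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The map $Du$ is injective on $\bar\Omega$ and open on $\Omega$. So
$U=Du(\Omega)$ is a bounded open set with $\partial U=Du(\partial\Omega)$. If
$U=\tilde\Omega$, then $H=0$ on $\partial\Omega$. Conversely, if $h=0$ on
$\partial U$, then $h<0$ in $U$ because $h$ has no local maximum. Thus $U$ is
an open and relatively closed subset of $\tilde\Omega$, and $U=\tilde\Omega$.

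Now $H<0$ in $\Omega$ and $H=0$ on $\partial\Omega$. Hence on $\partial\Omega$
we have $|\beta|=1$ and $D^2u\,\beta=DH=\chi\nu$ with $\chi\ge0$. Finally,
$\chi\omega=\ip{D^2u\,\beta}{\beta}>0$.
\end{proof}

We quote two standard results on problems of the form
\begin{equation}\label{general}
v_t=\mathcal F(D^2v)\quad\text{in }\Omega,\qquad
G(x,Dv)=0\quad\text{on }\partial\Omega.
\end{equation}
Here $\mathcal F$ is a smooth function on symmetric matrices whose derivative
$D\mathcal F$ is positive definite, and $G(x,p)$ is smooth. Neither result
involves any convexity of the domain.

\begin{lemma}[Local existence {\cite[Section 8.5]{Lu}}]\label{local}
Let $v_0\in C^{2+\alpha}(\bar\Omega)$ satisfy $G(x,Dv_0)=0$ and
$\ip{G_p(x,Dv_0)}{\nu}>0$ on $\partial\Omega$. For small $T>0$, problem
\eqref{general} has a unique solution in
$C^{2+\alpha,1+\alpha/2}(\bar\Omega\times[0,T])$ with $v(\cdot,0)=v_0$.
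\end{lemma}

\begin{lemma}[Evans--Krylov estimate for oblique problems
{\cite[Chapter XIV]{Li}, \cite{Ur}}]\label{EK}
Suppose that $\mathcal F$ is concave, $\mu^{-1}I\le D\mathcal F\le\mu I$, and
$\ip{G_p}{\nu}\ge\mu^{-1}$ on $\partial\Omega\times\R^n$. Let $v$ be a smooth
solution of \eqref{general} on $\bar\Omega\times(0,T)$ with
$|Dv|+|D^2v|\le\mu$, and let $0<\tau<T$. Then $D^2v$ and $v_t$ are bounded in
$C^{\gamma,\gamma/2}(\bar\Omega\times[\tau,T))$. The exponent
$\gamma\in(0,1)$ and the bound depend only on $\Omega,\mathcal F,G,\mu,\tau$.
\end{lemma}

As usual, linear Schauder estimates \cite[Chapter IV]{LSU} applied to
difference quotients improve both conclusions. A solution in
$C^{2+\alpha,1+\alpha/2}$ along which the boundary condition is oblique is
smooth up to $\partial\Omega$ for $t>0$. In Lemma~\ref{EK}, every derivative
of $v$ of positive order is bounded on $\bar\Omega\times[\tau,T)$,
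independently of $T$.

By Lemmas \ref{bc} and \ref{local}, with $\mathcal F=F$ and $G=h(p)$, problem
\eqref{flow} has a unique strictly convex solution $u$ on a maximal interval
$[0,T_{\max})$. It is smooth on $\bar\Omega\times(0,T_{\max})$.

\begin{proposition}\label{continue}
Suppose that for some constant $C$ and all $t<T_{\max}$,
\begin{equation}\label{goal}
C^{-1}I\le D^2u\le CI\quad\text{on }\bar\Omega,\qquad
\omega\ge C^{-1}\quad\text{on }\partial\Omega.
\end{equation}
Then $T_{\max}=\infty$, and every derivative of $u$ of positive order is
bounded on $\bar\Omega\times[1,\infty)$.
\end{proposition}

\begin{proof}
To apply Lemma~\ref{EK} we modify the operators away from the solution. Let
$\psi$ be a smooth concave function on $\R$, equal to $\arctan$ on
$[C^{-1},C]$, with $\psi'$ between two positive constants. Let $\eta$ be smooth
and nonincreasing, with $\eta=0$ on $[C^{-1},\infty)$ and
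$s-\theta\eta'(s)\ge(2C)^{-1}$ for all $s$. Then $u$ solves \eqref{general}
with
\[
\mathcal F=\sum_i\psi(\lambda_i),\qquad
G(x,p)=h(p)-\eta(s),\quad s=\ip{Dh(p)}{\nu(x)}.
\]
This $\mathcal F$ is concave and uniformly elliptic, and
$\ip{G_p}{\nu}=s-\eta'(s)D^2h(\nu,\nu)\ge(2C)^{-1}$. Also $Du$ is bounded,
because $\tilde\Omega$ is. So every derivative of $u$ of positive order is
bounded on $\bar\Omega\times[\tau,T_{\max})$, for each $\tau>0$. If $T_{\max}$
were finite, $u$ would extend smoothly to $t=T_{\max}$ and still satisfy
\eqref{goal}. Lemma~\ref{local} would then continue it as a strictly convex
solution, a contradiction.
\end{proof}

\section{Preliminary results: the a priori estimates}

In this section we prove \eqref{goal}. Fix $0<T<T_{\max}$ and put
$Q=\bar\Omega\times[0,T]$. The constants $B$ and $C$ depend only on the data
$\Omega,\tilde\Omega,u_0$, and never on $T$. The linearized operator is
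\[
L=\partial_t-g^{ij}\partial_{ij},\qquad
[g^{ij}]=DF(D^2u)=\bigl(I+(D^2u)^2\bigr)^{-1}.
\]
Let $\xi$ be a constant vector. Differentiating the equation gives, in
coordinates that diagonalize $D^2u$ at the point considered,
\begin{equation}\label{diff}
Lu_t=0,\qquad Lu_\xi=0,\qquad
Lu_{\xi\xi}=-\sum_{i,j}
\frac{(\lambda_i+\lambda_j)\,u_{ij\xi}^2}{(1+\lambda_i^2)(1+\lambda_j^2)}\le0.
\end{equation}
By \eqref{key}, $\beta$ points strictly out of $\Omega$. So the following holds
for any $w\in C(Q)$ that is smooth for $t>0$.
\begin{itemize}
\item[(M)] If $Lw>0$ and $w$ attains its minimum over $Q$ at $(x_0,t_0)$ with
$t_0>0$, then $x_0\in\partial\Omega$ and $w_\beta(x_0,t_0)\le0$.
\end{itemize}

\begin{lemma}\label{speed}
The function $\max_{\bar\Omega}u_t(\cdot,t)$ is nonincreasing in $t$, and
$\min_{\bar\Omega}u_t(\cdot,t)$ is nondecreasing.
\end{lemma}

\begin{proof}
We have $Lu_t=0$ in $\Omega$ and $(u_t)_\beta=H_t=0$ on $\partial\Omega$. Apply
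the strong maximum principle and Hopf's lemma.
\end{proof}

\begin{lemma}\label{barrier}
Let $\Phi(x,p)$ be smooth. Then $L\bigl(\Phi(x,Du)-B\rho\bigr)>0$ as soon as
$B$ exceeds a constant depending only on the data and on
$\sup_{\Omega\times\tilde\Omega}|D^2\Phi|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{speed},
$0<n\arctan\lambda_1\le u_t\le\Theta:=\max F(D^2u_0)<n\pi/2$. Hence
\[
-L\rho=g^{ij}\rho_{ij}\ge\frac{\theta}{1+\lambda_1^2}
\ge\theta\cos^2\frac{\Theta}{n}>0.
\]
Let $e_i$ be orthonormal eigenvectors of $D^2u$, and consider the unit vectors
$E_i=(e_i,\lambda_ie_i)/\sqrt{1+\lambda_i^2}$ in $\R^{2n}$. Since $L(Du)=0$,
the chain rule gives $L\bigl(\Phi(x,Du)\bigr)=-\sum_iD^2\Phi(E_i,E_i)$. This is
at least $-n\sup|D^2\Phi|$.
\end{proof}

\begin{lemma}\label{oblique}
On $\partial\Omega\times[0,T]$ we have $\chi\le C$ and $\omega\ge C^{-1}$.
\end{lemma}

\begin{proof}
Choose $B$ so large that $L(H-B\rho)>0$ and $L(\omega-B\rho)>0$, and that
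\[
H-B\rho\ge0,\qquad \omega-B\rho>0\qquad\text{on }\bar\Omega\times\{0\}.
\]
This is possible because at $t=0$ the functions $H$ and $\omega$ are $C^1$,
with $H=0$ and $\omega>0$ on $\partial\Omega$.

The function $H-B\rho$ vanishes on $\partial\Omega$, so by (M) it is
nonnegative on $Q$. Its outer normal derivative $\chi-B$ is therefore
nonpositive.

Next consider the minimum of $\omega-B\rho$ over $Q$. If it is attained at
$t=0$, it is a positive constant determined by the data. Otherwise, by (M) and
\eqref{key}, it is attained at a boundary point where
\[
0\ge(\omega-B\rho)_\beta
=D^2\rho(\beta,\beta)+\chi\,D^2h(\nu,\nu)-B\omega\ge\theta-B\omega.
\]
So the minimum is at least $\theta/B$. Since $\rho=0$ on $\partial\Omega$, the
lemma follows.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{hessian}
On $Q$ we have $C^{-1}I\le D^2u\le CI$.
\end{proposition}

\begin{proof}
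At each point of $Q$ consider the quadratic form
\[
\sigma(\xi)=|\beta|^2|\xi|^2-\ip{\beta}{\xi}^2+\ip{\nu}{\xi}^2-B\rho|\xi|^2.
\]
For $|\xi|=1$ it has the form $\Phi^\xi(x,Du)-B\rho$, where $\Phi^\xi\ge0$ is
bounded in $C^2(\Omega\times\tilde\Omega)$ uniformly in $\xi$. By
Lemma~\ref{barrier} we can fix $B>0$ so that $L\sigma(\xi)>0$ for every unit
vector $\xi$. The form $\sigma$ is positive definite. In $\Omega$ this is
because $\rho<0$. On $\partial\Omega$, a vector with $\sigma(\xi)=0$ is
parallel to $\beta$ and orthogonal to $\nu$, so it is zero because $\omega>0$.
Hence
\[
K=\max_{Q\times\{|\xi|=1\}}\frac{u_{\xi\xi}}{\sigma(\xi)}>0
\]
is attained, say at $(x_0,t_0,\xi)$. As $\sigma\le CI$, an upper bound for
$D^2u$ follows once we bound $K$.

If $t_0=0$, then $K$ is determined by the data. Suppose $t_0>0$. The function
$w=K\sigma(\xi)-u_{\xi\xi}\ge0$ vanishes at $(x_0,t_0)$, and $Lw>0$ by
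\eqref{diff}. By (M), $x_0\in\partial\Omega$ and $w_\beta\le0$ there. From now
on we compute at $(x_0,t_0)$. By \eqref{key} and the bound on $\chi$,
\begin{equation}\label{third}
u_{\xi\xi\beta}\ge K\sigma(\xi)_\beta
=K\bigl(\ip{D_x\Phi^\xi}{\beta}+\chi\ip{D_p\Phi^\xi}{\nu}-B\omega\bigr)\ge-CK.
\end{equation}

The form $K\sigma-D^2u$ is nonnegative and vanishes on $\xi$, so $\xi$ lies in
its kernel. Since $\rho=0$ and $|\beta|=1$, this says that
\begin{equation}\label{eigen}
D^2u\,\xi=K\bigl(\xi-\ip{\beta}{\xi}\beta+\ip{\nu}{\xi}\nu\bigr).
\end{equation}
Take the inner product with $\beta$ and use \eqref{key}:
\[
\chi\ip{\nu}{\xi}=K\omega\ip{\nu}{\xi}.
\]
If $\ip{\nu}{\xi}\ne0$, then $K=\chi/\omega\le C$ by Lemma~\ref{oblique}.

Otherwise $\xi$ is tangent to $\partial\Omega$. Then $\xi$ and $\nu$ are
orthonormal, so $\ip{\beta}{\xi}^2+\omega^2\le1$, and \eqref{eigen} gives
\[
|D^2u\,\xi|^2=K^2\bigl(1-\ip{\beta}{\xi}^2\bigr)\ge K^2\omega^2.
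\]
The function $H(\cdot,t_0)-\chi(x_0,t_0)\rho$ vanishes on $\partial\Omega$ and
has zero gradient at $x_0$. Hence $H_{\xi\xi}=\chi\rho_{\xi\xi}\le C$. Together
with \eqref{third}, this yields
\[
C\ge H_{\xi\xi}=D^2h(D^2u\,\xi,D^2u\,\xi)+u_{\xi\xi\beta}
\ge\theta\omega^2K^2-CK.
\]
Since $\omega\ge C^{-1}$, we again find that $K$ is bounded. This proves
$D^2u\le CI$.

For the lower bound, define the Legendre transform
\[
u^*(p,t)=\ip{x}{p}-u(x,t)+\frac{n\pi}{2}t,\qquad p=Du(x,t).
\]
It has the same regularity as $u$, with $Du^*=x$ and $D^2u^*=(D^2u)^{-1}$.
Since $\arctan\lambda+\arctan\lambda^{-1}=\pi/2$ for $\lambda>0$, we get
$u^*_t=n\pi/2-u_t=F(D^2u^*)$. So $u^*$ is a strictly convex solution of
\eqref{flow} with $\Omega$ and $\tilde\Omega$ interchanged, and its initial
value is determined by $u_0$. The upper bound applied to $u^*$ gives
$(D^2u)^{-1}\le CI$.
\end{proof}

\section{Proof of the main result}

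\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{oblique} and Proposition~\ref{hessian} give \eqref{goal}. By
Proposition~\ref{continue}, the strictly convex solution exists for all time,
and each of its derivatives of positive order is bounded for $t\ge1$.

Let $m(t)$ and $M(t)$ be the minimum and maximum of $u_t(\cdot,t)$ on
$\bar\Omega$, and let $\ell=M-m$. By Lemma~\ref{speed} the intervals
$[m(t),M(t)]\subset(0,n\pi/2)$ are nested. We claim that there is $q<1$ with
\begin{equation}\label{decay}
\ell(t+1)\le q\,\ell(t)\qquad\text{for all }t\ge1.
\end{equation}
If not, there are $t_k\ge1$ with $\ell(t_k)>0$ and
$\ell(t_k+1)/\ell(t_k)\to1$. The functions
\[
w_k(x,s)=\frac{u_t(x,t_k+s)-m(t_k)}{\ell(t_k)},\qquad
(x,s)\in\bar\Omega\times[0,1],
\]
take values in $[0,1]$. They solve $Lw=0$ in $\Omega$ and $w_\beta=0$ on
$\partial\Omega$, with the coefficients shifted in time by $t_k$. These linear
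problems are uniformly parabolic and uniformly oblique, and all derivatives of
their coefficients are bounded independently of $k$. By the Schauder estimates,
a subsequence of the $w_k$ and of the coefficients converges smoothly on
$\bar\Omega\times[\frac12,1]$. The limit $w$ solves a problem of the same kind
and satisfies $0\le w\le1$. At $s=1$ it takes both values $0$ and $1$. But by
the strong maximum principle and Hopf's lemma, a solution that attains its
maximum at the final time is constant. This contradiction proves
\eqref{decay}.

The intervals $[m(t),M(t)]$ therefore shrink to a point $c\in(0,n\pi/2)$, and
\[
|u_t-c|\le\ell(t)\le Ce^{-\delta t}
\]
for some $\delta>0$. Integrating in time, we see that $u(\cdot,t)-ct$ converges
uniformly and exponentially fast to a function $u^\infty$. Interpolation with
the bounds on higher derivatives gives exponential convergence of every spatial
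derivative on $\bar\Omega$. In the limit, $D^2u^\infty\ge C^{-1}I$ and
$F(D^2u^\infty)=c$ on $\bar\Omega$, and $h(Du^\infty)=0$ on $\partial\Omega$.
By Lemma~\ref{bc}, $u^\infty$ solves \eqref{elliptic}. Since the flow is
unique, $c$ depends only on $\Omega$, $\tilde\Omega$ and $u_0$.
\end{proof}

\end{document}
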